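\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbb}{\mathbb{B}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Jac}{\mathrm{Jac}}

\begin{document}

\title[Rational curves on $A/G$ and the moduli of $A$]
{Moduli of abelian varieties whose finite quotients contain rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By \cite{KL} and \cite{IL}, a non-trivial automorphism $g$ of finite order and age at most $1$ produces a rational curve on $A/\langle g\rangle$. We prove an inequality in the opposite direction, valid for every finite group $G$, which bounds the ages of the local monodromies of a rational curve on $A/G$. It limits the number of moduli of $A$ in terms of its Mumford--Tate domain. In particular, if $A$ is simple and very general in any Shimura family of dimension greater than $8n+2$, and the irreducible representations of $G$ have degree at most $n$, then $A/G$ has no rational curve. For abelian $G$ the bound is $10$, and dimension $9$ occurs.
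\end{abstract}

\maketitle

\section{Introduction}

Suppose a finite group $G$ acts by automorphisms on a complex abelian variety $A$. If $g\in G$ has eigenvalues $e(x_1),\ldots,e(x_m)$ on a vector space $W$, where $e(x)=e^{2\pi ix}$ and $0\le x_i<1$, we set $\age(g|W)=\sum x_i$. Koll\'ar and Larsen \cite{KL} showed that $A/G$ is uniruled exactly when some $g\neq1$ has age less than $1$ on $\Lie(A)$. Im and Larsen \cite{IL} found a rational curve whenever some age equals $1$, and raised the general problem of deciding when one exists.

Non-existence results have been confined to particular families. Pirola \cite{P} proved that $A/\pm1$ has no rational curve if $A$ is very general of dimension at least $3$, and Naranjo and Pirola \cite{NP} treated subvarieties of dimension at least $2\dim A$ in the moduli space. Voisin \cite{V} and Martin \cite{Ma} extended Pirola's theorem from hyperelliptic curves to curves of bounded gonality. These results do not reach most abelian varieties with extra automorphisms, which move in much smaller Shimura families. For such families, Im, Larsen and Zhan \cite{ILZ} handled $G=\pm1$ when $A$ has multiplication by an imaginary quadratic field with signature $(p,q)$, $p,q\ge7$.

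In this paper we treat all Shimura families and all finite groups together. For $A$ simple, let $n(A)$ be the least degree of an irreducible representation of $G$ occurring in the $A$-isotypic part of $H^1(C,\bbc)$, as $C\to\bbp^1$ ranges over all Galois covers and $G$ denotes the Galois group. A rational curve on $A/G$ bounds $n(A)$ by the largest character degree of $G$. The invariant also has an arithmetic meaning. It is the least degree of a non-trivial Galois representation occurring in $A(\overline{\bbc(t)})\otimes\bbc$. Thus $n(A)=1$ if and only if $A$ gains points in an abelian extension of $\bbc(t)$.

Let $\tau(A)$ be the least transcendence degree of a field of definition of $A$. Let $D(A)$ be the Hermitian symmetric domain attached to the Mumford--Tate group of $A$, and $\delta(A)$ its dimension. Then $\tau(A)\le\delta(A)$, and we call $A$ \emph{generic} when equality holds. The very general member of any Shimura family of Hodge type is generic. We prove that every simple $A$ satisfies
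$$\tau(A)\le\kappa(D_i)+2n(A)-2$$
for each irreducible factor $D_i$ of $D(A)$, with $\kappa$ given in Table~1. For example, $\kappa=2$ for real multiplication in any dimension, and $\kappa=p+q-1$ for a unitary factor of signature $(p,q)$ with $pq\geq2$. Both values are attained. If $D(A)$ is a ball, this inequality says nothing, and we prove a second one. Together they give, for generic simple $A$,
$$\delta(A)\le 8n(A)+2 .$$
If moreover $n(A)=1$, then either $A$ is a surface or $D(A)$ is a ball of dimension at most $10$. A family of Deligne and Mostow \cite{DM} gives a ball of dimension $9$. We do not know whether $10$ occurs, and the method gives no information when $A$ is defined over $\bar\bbq$. None of these bounds involves the order of $G$, the genus of $C$, or the other factors of $\Jac(C)$. In this respect the problem differs from the classification of cyclic covers whose Jacobians fill a Shimura variety \cite{Mo}.

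Everything follows from one inequality, Theorem~\ref{ageineq}. If a $G$-stable space $W'$ of $1$-forms stays holomorphic under a deformation of dimension $\dim W'-1$, then the $r$ local monodromies of a rational curve satisfy $\sum_j\age(g_j|W')\le r-2$. In \S2 we find spaces $W'$ on which the ages are large, by going through Satake's list. In \S3 we prove the inequality. Pulling back holomorphic forms to a family of rational curves is an idea of Mumford \cite{Mu}, and holding part of $A$ fixed while the rest varies is the method of \cite{P,V,Ma}. Here the fixed part need not come from an abelian subvariety. We prove that the resulting form is non-zero with Gao's Ax--Schanuel theorem, following the work on the Betti map in \cite{ACZ,G3}.

\section{Classifying domains}

We begin with a variant of \cite[Lemma 1]{IL}. Write $\|x\|$ for the distance from $x$ to $\bbz$.

\begin{lem}\label{sixth}
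For $N\ge2$, the mean $\mu$ of $\|a/N\|$ over $a\in(\bbz/N\bbz)^\times$ is at least $1/6$.
\end{lem}

\begin{proof}
Since $\mu\ge1/N$, we may assume $N>6$. The polynomial $B_2(x)=x^2-x+\frac16$ satisfies $\sum_{a=0}^{d-1}B_2(a/d)=\frac1{6d}$. By M\"obius inversion,
$$\sum_{0<a<N,\ (a,N)=1}B_2(a/N)=\frac1{6N}\prod_{p\mid N}(1-p)\le\frac{\phi(N)}{6N}.$$
For $0\le x\le1$ we have $\|x\|-\|x\|^2=\frac16-B_2(x)$. By convexity,
$\mu-\mu^2\ge\frac16-\frac1{6N}>\frac5{36}$, so $\mu>\frac16$.
\end{proof}

Let $B$ be isogenous to a power of a simple abelian variety $A$, and write
$$U=H^1(B,\bbc)=W\oplus\bar W,\qquad W=H^{1,0}(B).$$
Let $\fg$ be the complex Lie algebra of the derived Mumford--Tate group. Let $T=\fg^{-1,1}$, which maps $W$ to $\bar W$ and kills $\bar W$. Near the point given by $B$, the domain $D=D(A)=D(B)$ is identified with a neighborhood of $0$ in $T$. The Hodge filtration corresponding to $\xi\in T$ is
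\begin{equation}\tag{$\ast$}
F^1_\xi=\{w+\xi w\mid w\in W\}.
\end{equation}
The simple ideals $\fg_i$ with $T_i=\fg_i\cap T\ne0$ correspond to the irreducible factors $D_i$ of $D$, and $T=\bigoplus T_i$. The \emph{cost} $c(W')$ of a subspace $W'\subset W$ is the codimension of $\{\xi\in T\mid \xi W'=0\}$ in $T$. By ($\ast$), it is the local codimension in $D$ of the locus where $W'\subset F^1$.

Satake \cite{S} determined the possible $D_i$, together with the non-trivial irreducible $\fg_i$-modules $M$ which can occur in $U$; see also \cite[\S1.3]{D}. They are listed below. The last column defines $\kappa$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
\# & $D_i$ & $\dim D_i$ & $M$ & $\kappa(D_i)$\\\hline
1 & disc & $1$ & standard & $2$\\\hline
2 & ball $\bbb^m$, $m\ge2$ & $m$ & $\wedge^k$ of standard & $m$\\\hline
3 & $\mathrm I_{p,q}$, $p,q\ge2$ & $pq$ & standard or dual & $p+q-1$\\\hline
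4 & $\mathrm{II}_m$, $m\ge5$ & $m(m-1)/2$ & standard & $2m-3$\\\hline
5 & $\mathrm{III}_m$, $m\ge2$ & $m(m+1)/2$ & standard & $2m-1$\\\hline
6 & $\mathrm{IV}_m$, $m\ge5$ & $m$ & spin or half-spin & $\lfloor m/2\rfloor+2$\\\hline
\end{tabular}
\vskip 4pt
Table 1
\end{center}

For the rest of this section, $G\ne1$ is a finite group acting on $B$, and on $U$ by pull-back. We fix a faithful irreducible representation $V$ of degree $n$ which occurs in $U$. Write its isotypic component as $V\otimes U_V$, so that $U_V=U_V^{1,0}\oplus U_V^{0,1}$ is a $\fg$-module. We use four facts.

\begin{enumerate}
\item[(a)] A $G$-invariant polarization identifies $U_{\bar V}$ with the dual of $U_V$, pairing type $(1,0)$ with type $(0,1)$.

\item[(b)] As $V^\sigma$ ranges over the Galois conjugates of $V$, the spaces $U_{V^\sigma}$ have the same dimension, and each $\fg_i$ acts non-trivially on one of them. Indeed, the sum of the $V^\sigma\otimes U_{V^\sigma}$ comes from a non-zero rational Hodge substructure. This is a multiple of $H^1(A)$, on which $\fg$ acts faithfully.

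\item[(c)] If $\fg_i$ acts non-trivially on $U_V$, then $U_V$ contains a non-trivial irreducible $\fg_i$-module $M=M^{1,0}\oplus M^{0,1}$, and $U_{\bar V}$ contains $M^*$. For $j\ne i$, the space $T_j$ kills $M$ and $M^*$. This is because its elements commute with $\fg_i$ and kill the non-zero parts of type $(0,1)$.

\item[(d)] Every $g\ne1$ has $\age(g|V\oplus\bar V)\ge1$, since this age counts the eigenvalues other than $1$ on $V$. In particular, $\age(g|V)\ge1/2$ if $V\cong\bar V$.
\end{enumerate}

\begin{prop}\label{twoforms}
Suppose $\dim D\ge2$. For each factor $D_i$ there is a $G$-stable subspace $W'\subset W$ of dimension $2n$ and cost at most $\kappa(D_i)$ on which every $g\neq1$ has age at least $1$.
\end{prop}

\begin{proof}
Replacing $V$ by a conjugate, choose $M\subset U_V$ as in (c). In cases \#2--\#6, we find non-zero $w\in M^{1,0}$ and $w'\in(M^*)^{1,0}$ which are killed by a subspace of $T_i$ of codimension at most $\kappa(D_i)$. We then take $W'=V\otimes w+\bar V\otimes w'$. The sum must be direct. This is automatic if $M\not\cong M^*$, and it can be arranged if $w$ may be chosen in a space of dimension $2$.

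In case \#2, use the zero subspace of $T_i$. If $M\cong M^*$, then $\dim M^{1,0}\ge3$.

In case \#3, $M\not\cong M^*$ and $T_i=\Hom(M^{1,0},M^{0,1})$. Killing one vector and one covector imposes $p+q-1$ conditions.

In cases \#4 and \#5, $M\cong M^*$, and $T_i$ is the space of alternating, respectively symmetric, forms on the $m$-dimensional space $M^{1,0}$. Killing a given plane imposes $2m-3$, respectively $2m-1$, conditions.

In case \#6, $T_i$ is a quadratic space of dimension $m$. It acts by Clifford multiplication on $M^{1,0}$ and $(M^*)^{1,0}$. These are spin modules of dimension $2^l$ if $m=2l+1$, and half-spin modules of dimension $2^{l-1}$ if $m=2l$. An isotropic subspace of dimension $l-1$, respectively $l-2$, kills a plane in each of them. Its codimension is $l+2$.

In case \#1, all of $M^{1,0}$ and $(M^*)^{1,0}$ is killed by $\bigoplus_{j\ne i}T_j$. We therefore obtain cost $1$ if $V\not\cong\bar V$, or if $M$ occurs more than once in $U_V$. Otherwise, $M$ is a $\fg$-submodule of dimension $2$. Since $A$ is simple, the irreducible $\fg$-submodules of $U$ are Galois conjugate, so they all have dimension $2$. Hence every factor of $D$ is a disc. As $\dim D\ge2$, there is a second one, acting on some $M_2\subset U_{V^\sigma}$. The space $V\otimes M^{1,0}\oplus V^\sigma\otimes M_2^{1,0}$ has cost $2$, and (d) applies to both summands.
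\end{proof}

When $D=\bbb^m$ with $m\ge2$, let $k=k(A)$ be the largest integer $k\le(m+1)/2$ such that $\wedge^k\bbc^{m+1}$ or its dual occurs in $U$. For the usual unitary families, $k=1$.

\begin{prop}\label{ball}
Suppose $D=\bbb^m$ with $m\ge2$.
\begin{enumerate}
\item There is a $G$-stable $W'\subset W$ of dimension $2n$ on which every $g\ne1$ has age at least $1$. Its cost is at most $k+1$ if $V\cong\bar V$, and at most $m-k+1$ otherwise.
\item If $m\ge k+10$ and $g_1,\ldots,g_r\in G\setminus\{1\}$, there is a $G$-stable $W'\subset W$ of dimension $6n$ and cost at most $k+5$ with $\sum_j\age(g_j|W')\ge r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi_1,\ldots,\xi_m$ be a basis of $T$, and let $\eta_1,\ldots,\eta_m$ be the dual basis. Suppose $M$ or $M^*$ is $\wedge^l\bbc^{m+1}$, with $1\le l\le k$. The $(1,0)$-parts of $M$ and $M^*$ are then, in some order, $\wedge^lT^*$ and $\wedge^{l-1}T$. The space $T$ acts on the first by contraction and on the second by exterior multiplication. The $d$ vectors
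\begin{equation}\tag{$\ast\ast$}
\eta_1\wedge\cdots\wedge\eta_{l-1}\wedge\eta_j,\qquad l\le j\le l+d-1,
\end{equation}
are killed by a subspace of codimension $l+d-1$.

For (1), replace $V$ by a conjugate so that $l=k$ occurs in $U_V$. If $V\cong\bar V$, use ($\ast\ast$) with $d=2$. Otherwise, use $\xi_1\wedge\cdots\wedge\xi_{k-1}$ and $\eta_k\wedge\cdots\wedge\eta_{2k-1}$, which are both killed by $\xi_1,\ldots,\xi_{k-1}$. In either case (d) gives the bound on ages.

For (2), choose an eigenvalue $e(x_j)\ne1$ of each $g_j$ on $V$. By Lemma~\ref{sixth}, there is an $a$ prime to $|G|$ with $\sum_j\|ax_j\|\ge r/6$. After replacing $V$ by the corresponding conjugate, we have
$$\sum_j\age(g_j|V)\ge\frac r6\qquad\text{and}\qquad\sum_j\age(g_j|\bar V)\ge\frac r6 .$$
It therefore suffices to find a $6$-dimensional subspace of $U_V^{1,0}$ or of $U_{\bar V}^{1,0}$ whose annihilator has codimension at most $k+5$. If $T$ acts non-trivially on $U_V$, use ($\ast\ast$) with $d=6$. If not, $T$ kills both spaces. By (a) and (b), their dimensions add up to at least $m+1\ge12$.
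\end{proof}

\section{Rational curves in $A/G$}

By a \emph{$G$-cover} we mean a connected non-singular projective curve $C$ with a faithful action of $G$ and quotient map $\pi\colon C\to\bbp^1$. For each of the $r$ branch points, choose a point above it, with stabilizer of order $e_j$. Let $g_j$ be the generator which acts by $e(1/e_j)$ on the tangent space. We call $g_1,\ldots,g_r$ the \emph{local monodromies}.

\begin{lem}\label{quotient}
Let $G$ be a finite group of automorphisms of an abelian variety $A$, with all irreducible representations of degree at most $n$. If $A/G$ has a rational curve, then $n(A_0)\le n$ for some simple factor $A_0$ of $A$.
\end{lem}

\begin{proof}
The normalization $C$ of a component of the inverse image of the curve is an $H$-cover for a subquotient $H$ of $G$. The irreducible representations of $H$ have degree at most $n$, and $\Jac(C)\to A$ is non-zero.
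\end{proof}

Suppose $G$ acts on $B$ by automorphisms, where $B$ is again isogenous to a power of a simple $A$. We call an equivariant map $\varphi\colon C\to B$ \emph{non-degenerate} if its image lies in no translate of a proper abelian subvariety. In that case $\varphi^*$ is injective on $W$.

\begin{lem}\label{reduce}
Suppose an irreducible representation $V$ occurs in the $A$-isotypic part of $H^1(C,\bbc)$, where $C$ is a $G$-cover and $A$ is simple. After dividing $C$ and $G$ by the kernel of $V$, we have $G\neq1$, and there is a non-degenerate $\varphi\colon C\to B$ such that $V$ occurs in $H^1(B,\bbc)$.
\end{lem}

\begin{proof}
As $H^1(C,\bbc)^G=0$, the representation $V$ is non-trivial. Let $B$ be the quotient of $\Jac(C)$ by the isotypic components other than that of $A$. Define $\varphi(x)$ to be the class of $|G|\,x-\pi^*(\infty)$.
\end{proof}

Let $b=\dim B$. Choosing a polarization and a sufficiently fine level structure, we obtain a point of a fine moduli space $\bba$, with universal family $\fA\to\bba$ and uniformization $u\colon\bbc^b\times\fH_b\to\fA$. An irreducible analytic subset of $\fH_b$ or of $\bbc^b\times\fH_b$ is \emph{algebraic} if it is a component of the intersection with an algebraic subset of the ambient affine space. An irreducible subvariety of $\fA$ is \emph{bi-algebraic} if the components of its inverse image are algebraic. The first part of the next theorem follows from \cite[Theorem 1.1]{G2}. For the second, see \cite{G1} or \cite[\S5]{G3}.

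\begin{thm}[Gao]\label{gao}
Let $L$ be a connected locally closed complex submanifold of $\bbc^b\times\fH_b$, and let $K$ be the smallest bi-algebraic subvariety containing $u(L)$.
\begin{enumerate}
\item If $L\subset X$ and $u(L)\subset Y$ with $X$ and $Y$ algebraic, then
$$\dim L\le\dim X+\dim Y-\dim K.$$
\item The image $K_0$ of $K$ in $\bba$ is weakly special, so the components of its inverse image in $\fH_b$ are smooth and algebraic. Up to a finite cover of $K_0$, the variety $K$ is the translate of an abelian subscheme of $\fA|_{K_0}$ by a torsion section and by a constant section of the isotrivial part.
\end{enumerate}
\end{thm}

We now put a non-degenerate map $\varphi$ into a family. Let $Z$ be the smallest closed subvariety of $\bba$ which is defined over $\bar\bbq$ and contains the moduli point of $B$. Its dimension is $\tau(B)=\tau(A)$. By specialization, we may assume that $C$ and $\varphi$ are defined over the algebraic closure of $\bar\bbq(Z)$ in $\bbc$. This changes neither the action on $B$ nor the classes of the local monodromies. Spreading out, we obtain an irreducible variety $R$, \'etale over the smooth locus of $Z$, and a family $\cC\to R$ of $G$-covers with non-degenerate maps $\varphi_s\colon C_s\to B_s$. The original map is the fiber at a point $s_0$.

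The smallest special subvariety $S\subset\bba$ containing the moduli point of $B$ is defined over $\bar\bbq$, so it contains $Z$. Thus $s_0$ is Hodge generic in $R$, and the period map identifies a neighborhood of $s_0$ with a submanifold of $D\subset\fH_b$.

Let $W'\subset W$ be a $G$-stable subspace of dimension $d\ge1$, and let $D'\subset D$ be the locus where $W'\subset F^1$. By ($\ast$), an irreducible component of $R\cap D'$ through $s_0$ has dimension at least $\tau(A)-c(W')$. Let $P$ be a small connected open subset of its smooth locus, meeting no other component. Outside countably many proper analytic subsets of $P$, we have $\End^0(B_s)=\End^0(B)$.

Over $\Omega\in\fH_b$, the period lattice is $\Delta\bbz^b+\Omega\bbz^b$ for a fixed diagonal matrix $\Delta$. Along $D'$, a class $w\in W'$ is represented by a form $\sum a_i\,dz_i$ with constant periods. The $a_i$ are therefore constant, and the differential of $\ell_w=\sum a_iz_i$ descends to the total space of the family over $D'$. Let $\theta_w$ be its pull-back to $\cC_P$. It is a closed holomorphic $1$-form, and $g^*\theta_w=\theta_{g^*w}$.

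\begin{prop}\label{rank}
If $d\le\dim P+1$, then the forms $\theta_w$ span a $d$-dimensional subspace of the cotangent space at a general point of $\cC_P$.
\end{prop}

\begin{proof}
Suppose the generic rank is $\rho<d$. Choose $s\in P$ and $x\in C_s$ such that the rank at $x$ is $\rho$, the map $\varphi_s$ is an immersion at $x$, $\End^0(B_s)=\End^0(B)$, and $\varphi_s(x)$ lies in no proper algebraic subgroup of $B_s$. By non-degeneracy, the last condition excludes only countably many points of each $C_s$.

Near $x$, we may regard $\cC_P$ as a submanifold of $\bbc^b\times\fH_b$. Let $L$ be a small connected piece through $x$ of the common level set of the $\ell_w$ on $\cC_P$. Then
$$\dim L=\dim P+1-\rho>\dim P+1-d\ge0.$$
Define $K$ and $K_0$ as in Theorem~\ref{gao}. The forms $\theta_w$ vanish on $L$ but not on $C_s$, so $L$ is not contained in $C_s$. Hence $\dim K_0>0$.

We claim that $K=\fA|_{K_0}$. The variety $K_0$ lies in $S$ and contains the moduli point of $B_s$. The geometric generic fiber over $K_0$ therefore has endomorphism algebra $\End^0(B)$, so it is isogenous to a power of a simple abelian variety. As $\dim K_0>0$, its isotrivial part is zero. By Theorem~\ref{gao}(2), $K$ comes from a torsion translate of an abelian subscheme. Since $K$ contains $\varphi_s(x)$, this subscheme cannot be proper. Thus $\dim K=\dim K_0+b$.

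Let $L_0$ be the projection of $L$ to $\fH_b$. Let $X_0\subset D'$ be the smallest algebraic subset of $\fH_b$ containing $L_0$, and let $Y_0\subset Z$ be the Zariski closure of the image of $L_0$ in $\bba$. Then $L$ lies in the product of $X_0$ and an affine subspace of $\bbc^b$ of codimension $d$. Also, $u(L)$ lies in the image of the part of $\cC$ over $Y_0$, whose closure has dimension at most $\dim Y_0+1$. Theorem~\ref{gao}(1) gives
$$\dim L\le(\dim X_0+\dim Y_0-\dim K_0)+1-d.$$

Consider a local branch at $s$ of the inverse image of $Y_0$ which contains $L_0$. It lies in a component $D_0$ of the inverse image of $K_0$. Since $D_0$ is algebraic, it contains $X_0$ as well. As $D_0$ is smooth, the branch meets $X_0$ at $s$ in dimension at least $\dim X_0+\dim Y_0-\dim K_0$. This intersection lies in $R\cap D'$, which coincides with $P$ near $s$. Hence $\dim L\le\dim P+1-d$, a contradiction.
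\end{proof}

\begin{thm}\label{ageineq}
Let $B$ be isogenous to a power of a simple abelian variety $A$. Let $C$ be a $G$-cover with local monodromies $g_1,\ldots,g_r$ which has a non-degenerate map to $B$. If $W'\subset H^{1,0}(B)$ is a non-zero $G$-stable subspace with $\dim W'+c(W')\le\tau(A)+1$, then
$$\sum_{j=1}^r\age(g_j|W')\le r-2.$$
\end{thm}

\begin{proof}
Let $w_1,\ldots,w_d$ be a basis of $W'$, and set $\Theta=\theta_{w_1}\wedge\cdots\wedge\theta_{w_d}$. Since $\dim P\ge d-1$, Proposition~\ref{rank} applies. At a general point $x\in C_s$ of $\cC_P$, the $\theta_{w_i}$ thus map the tangent space onto $\bbc^d$, and the tangent line of $C_s$ has non-zero image. We can therefore choose a $(d-1)$-dimensional submanifold $P'\subset P$ through $s$ such that $\Theta$ restricts to a top form on $\cC_{P'}$ which is non-zero at $x$. Dividing by a volume form on $P'$ and restricting to $C_s$, we obtain a non-zero holomorphic $1$-form $\omega$.

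We estimate the zeros of $\omega$ as in the Reid--Tai criterion. Near a point of $C_s$ with local monodromy $g_j$, complete coordinates on $P'$ by a function $z$ with $g_j^*z=e(1/e_j)z$. Changing the basis of $W'$ only multiplies $\Theta$ by a constant. We may thus assume $g_j^*w_i=e(a_i/e_j)w_i$ with $0\le a_i<e_j$. Then $\theta_{w_i}$ is the differential of $z^{a_i}h_i$ for a holomorphic function $h_i$, so it is a section of $z^{a_i}\Omega^1(\log z)$. It follows that $\omega$ has order at least
$$\sum_ia_i-1=e_j\,\age(g_j|W')-1.$$
This holds at each of the $|G|/e_j$ points over the $j$th branch point. Comparing with the Riemann--Hurwitz formula,
$$\sum_j\frac{|G|}{e_j}\bigl(e_j\,\age(g_j|W')-1\bigr)\le\deg\omega=-2|G|+\sum_j\frac{|G|}{e_j}(e_j-1),$$
which is the inequality claimed.
\end{proof}

Combining this with \S2, we obtain our main theorem.

\begin{thm}\label{main}
Let $A$ be a simple complex abelian variety, and let $n=n(A)$.
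\begin{enumerate}
\item For every irreducible factor $D_i$ of $D(A)$, we have $\tau(A)\le\kappa(D_i)+2n-2$.
\item If $D(A)$ is a ball of dimension at least $2$, then $\tau(A)\le k(A)+6n+3$.
\item If $A$ is generic, then $\delta(A)\le8n+2$. If in addition $D(A)$ is not a ball, then $\delta(A)\le4n$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{reduce} provides $C$, $G$, $B$, and a faithful $V$ of degree $n$. Every space $W'$ constructed in \S2 has $\sum_j\age(g_j|W')\ge r$. By Theorem~\ref{ageineq}, it satisfies
\begin{equation}\tag{$\dagger$}
\tau(A)\le c(W')+\dim W'-2.
\end{equation}
Part (1) is clear if $\delta(A)\le1$, and otherwise follows from Proposition~\ref{twoforms}. If (2) failed, the ball would have dimension at least $k+6n+4\ge k+10$, and Proposition~\ref{ball}(2) would contradict ($\dagger$).

For (3), write $\delta=\delta(A)=\tau(A)$. In every row of Table~1 except \#2, we have $\kappa(D_i)\le\frac12\dim D_i+2$. If $D(A)$ is a product of two or more domains from row \#2, the smallest has $\kappa(D_i)\le\delta/2$. In these cases (1) gives $\delta\le\delta/2+2n$, so $\delta\le4n$.

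There remains the case $D(A)=\bbb^\delta$ with $\delta\ge2$, where we apply ($\dagger$) to Proposition~\ref{ball}(1). If $V\cong\bar V$, we get $\delta\le k+2n-1$. As $k\le(\delta+1)/2$, this implies $\delta\le4n-1$. If $V\not\cong\bar V$, we get $k\le2n-1$, and then (2) gives $\delta\le8n+2$.
\end{proof}

\begin{cor}\label{nocurves}
Let $G$ be a finite group of automorphisms of an abelian variety $A$, with all irreducible representations of degree at most $n$. If every simple factor of $A$ is generic with $\delta>8n+2$, then $A/G$ has no rational curve.
\end{cor}

\begin{proof}
Combine Lemma~\ref{quotient} and Theorem~\ref{main}(3).
\end{proof}

\begin{cor}\label{abelian}
Let $A$ be simple and generic, with $\delta(A)\ge2$.
\begin{enumerate}
\item If $A$ has a non-constant point over an abelian extension of $\bbc(t)$, then either $\dim A=2$, or $D(A)$ is a ball of dimension at most $10$.
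\item If $A/\pm1$ has a rational curve, then either $\dim A=2$, or $\dim A=3$ and $D(A)=\bbb^2$.
\end{enumerate}
\end{cor}

\begin{proof}
In both parts we can apply Lemma~\ref{reduce} with $V$ of degree $1$, and in (2) with $G=\pm1$. By Theorem~\ref{main}(1), every factor satisfies $\kappa(D_i)\ge\delta(A)$. Table~1 then shows that $D(A)$ is a ball, a product of two discs, or $\mathrm{III}_2$. A ball has dimension at most $10$ by Theorem~\ref{main}(3).

By ($\dagger$), no non-zero $\xi\in T$ kills a subspace of $W$ isomorphic to $V\oplus\bar V$. If $V\cong\bar V$, then $G=\pm1$, and the condition says that $\dim\ker(\xi|W)\le1$.

Suppose $D(A)$ is not a ball. Let $\xi_1$ and $\xi_2$ be non-zero tangent vectors to the two discs, or two independent symmetric forms of rank $1$. Their kernels together span $W$. The module $M$ of (c) is self-dual, and one of the $\xi_i$ kills a non-zero vector in both $M^{1,0}$ and $(M^*)^{1,0}$. This forces $V\cong\bar V$. Hence $\dim W\le2$, so $A$ is a surface. This proves (1).

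Finally, suppose $G=\pm1$ and $D(A)=\bbb^m$. The kernel of a non-zero $\xi$ on $\wedge^kT^*$ has dimension $\binom{m-1}k$, so $(m,k)$ is $(2,1)$ or $(3,2)$. The module $\wedge^2\bbc^4$ is orthogonal, so its multiplicity in the symplectic module $U$ is even. This excludes $(3,2)$. When $m=2$, the bound on the kernel leaves room only for $U=\bbc^3\oplus(\bbc^3)^*$.
\end{proof}

Part (2) replaces the hypothesis $p,q\ge7$ of \cite{ILZ} by $p,q\ge1$ and $p+q\ge4$. Part (1) has the following consequence for the types considered in \cite{IL}.

\begin{cor}\label{types}
Let $g$ be an automorphism of a polarized abelian variety $A$ whose eigenvalues on $\Lie(A)$ are primitive $N$th roots of unity, $N\ge3$. Let $f(a)$ be the multiplicity of $e(a/N)$, and suppose that
$$\delta=\sum_{0<a<N/2}f(a)f(N-a)\ge3.$$
Assume that $(A,g)$ is very general among its polarized deformations and that $A/\langle g\rangle$ has a rational curve. Then $\delta\le10$, the sum has just one non-zero term, and for that term $\{f(a),f(N-a)\}=\{1,\delta\}$.
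\end{cor}

\begin{proof}
The deformations form a Shimura family with domain $\prod\mathrm I_{f(a),f(N-a)}$, so $A$ is generic with this domain. Its derived Mumford--Tate group is the special unitary group of $H^1(A,\bbq)$ over $\bbq(e(1/N))$. Hence $A$ has no non-zero proper $g$-stable abelian subvariety, and so it is isogenous to a power of a simple abelian variety. By Lemma~\ref{quotient} and the first paragraph of the preceding proof, the domain is a ball of dimension at most $10$.
\end{proof}

\begin{cor}\label{gonality}
Suppose a simple abelian variety $A$ contains a curve whose normalization has gonality $d$. If $A$ is generic, then $\delta(A)\le8d-6$. If $\End^0(A)$ contains a totally real field of degree $\dim A$, then $\tau(A)\le2d-2$, whether or not $A$ is generic.
\end{cor}

\begin{proof}
Let $C$ be the Galois closure of a map of degree $d$ to $\bbp^1$. Some non-trivial constituent of the permutation representation of degree $d$ occurs in the $A$-isotypic part of $H^1(C,\bbc)$, so $n(A)\le d-1$. The first claim now follows from Theorem~\ref{main}(3). Under the second hypothesis, every factor of $D(A)$ is a disc. Either there is no factor and $\tau(A)=0$, or Theorem~\ref{main}(1) applies.
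\end{proof}

We end with examples, all with $n(A)=1$. Equality holds in Theorem~\ref{main}(1) in row \#1 for Mestre's two-parameter families of hyperelliptic curves with real multiplication \cite{Me}. It holds in row \#3 for very general cyclic triple covers of signature $(p,q)$, which have $p+q-1$ moduli and whose connected monodromy group is $\mathrm{SU}(p,q)$ \cite{AP}. It holds in row \#5 for very general hyperelliptic curves. Finally, let $f$ be a very general polynomial of degree $12$, and let $A$ be the part of the Jacobian of $y^6=f(x)$ on which $\mu_6$ acts by faithful characters. Then $A$ has dimension $10$, its periods fill an open subset of $\bbb^9$ \cite{DM}, and $A/\mu_6$ contains a rational curve. Thus the bound $10$ in Corollaries~\ref{abelian} and~\ref{types} cannot be lowered below $9$.

\end{document}
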